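\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inp}{\mathrm{in}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Homotopy invariance of\\ cyclic open-closed homotopy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the decomposition and minimal model theorems of Kajiura and Stasheff to cyclic open-closed homotopy algebras (COCHAs). A COCHA of countable dimension decomposes, and has a unique cyclic minimal model, if and only if the induced pairing on its cohomology is non-degenerate. With no condition on that pairing, two COCHAs of countable dimension are cyclically quasi-isomorphic if and only if they become isomorphic after adding one universal linear contractible COCHA. The dimension bound is optimal: existence, uniqueness, decomposition and stable isomorphism all fail in dimension $\aleph_1$. In every dimension, we classify COCHAs up to cyclic quasi-isomorphism and show that any strong homotopy inner product can be made strict and non-degenerate.
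\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the homotopy theory of the algebras underlying classical open-closed string field theory, taken together with their inner products. An open-closed homotopy algebra (OCHA), as defined by Kajiura and Stasheff \cite{KS1,KS2}, couples an $L_\infty$-algebra of closed strings to an $A_\infty$-algebra of open strings. An action functional requires in addition an invariant symplectic form in each sector, which makes the OCHA \emph{cyclic} (a COCHA).

The central result of \cite{KS1} is that an OCHA splits into a minimal part and a linear contractible part. It follows that minimal models exist and are unique, and that quasi-isomorphisms can be inverted. Section 4 of that paper ends with the expectation that these statements carry over to COCHAs, and its introduction suggests studying inner products which are invariant only up to homotopy. We take up both questions.

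For cyclic $A_\infty$- and $L_\infty$-algebras, much is known under one of two kinds of hypothesis. The first is a Hodge decomposition compatible with the form. Kajiura \cite{Ka} proved a cyclic decomposition theorem in a setting where the matrix of the form can be inverted. Chuang and Lazarev \cite{CL} construct minimal models over cyclic operads from a given Hodge decomposition; see also \cite{BL}. They show that such a decomposition exists for non-degenerate forms of finite type. The second hypothesis is that the cohomology is finite dimensional. Then the Darboux theorem of Kontsevich and Soibelman \cite[Theorem 10.2.2]{KoS} gives a unique cyclic minimal model; see \cite{Cho,ChoL,AT}. The definition of a COCHA contains neither hypothesis, and string state spaces are infinite dimensional. The difficulty is that a non-degenerate form then only embeds a space in its dual, so that a one-form need not come from a vector field.

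After fixing the language in section \ref{sec:cyclic}, we prove in section \ref{sec:hodge} a decomposition theorem for OCHAs with a possibly degenerate form and a Hodge decomposition. For the zero form it is the theorem of \cite{KS1}. This step adapts known methods \cite{Ka,CL}. The later sections do without the hypothesis.

Section \ref{sec:invariance} contains the statements which hold in every dimension. Any OCHA with a strong homotopy inner product, however degenerate, is quasi-isomorphic to a COCHA. COCHAs are classified up to cyclic quasi-isomorphism by a minimal OCHA and a cohomology class of closed two-forms. Cyclic quasi-isomorphisms can be reversed after adding a linear contractible summand. For finite dimensional commutative algebras, with connectivity assumptions, results of a similar shape are due to Lambrechts and Stanley \cite{LS} and H\'ajek \cite{Ha}.

In section \ref{sec:countable} we prove the cyclic minimal model and decomposition theorems in countable dimension. The only condition is the necessary one, that the pairing on cohomology be non-degenerate. The main observation is that, although a one-form need not come from a vector field, in countable dimension it always does so up to an exact form. We then remove the last condition too: any two cyclically quasi-isomorphic COCHAs of countable dimension are stably isomorphic.

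In section \ref{sec:examples} we show that each of these theorems fails in dimension $\aleph_1$. So the expectation of \cite{KS1} is false in full generality, even when the pairing on cohomology is non-degenerate, and countability is the best possible bound on the dimension.

We work over $\C$, but any field of characteristic zero would do. `Countable' includes `finite'.

\section{Cyclic structures}
\label{sec:cyclic}

We use the suspended grading of \cite{KS1} and the language of formal symplectic geometry \cite{Ko,Ka,KS2}. We recall the latter in a form which makes sense in any dimension.

\subsection{The description by vector fields}

Let $\cH=\cH_c\oplus\cH_o$ be a $\mathbb{Z}$-graded vector space. We call $c$ and $o$ the \emph{colors}. Subspaces and linear maps are graded and respect the colors. Vectors are taken homogeneous and of one color.

A \emph{formal map} $f:\cH\to\cH'$ is a family of degree zero maps
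\[
f_k:\cH_c^{\otimes k}\to\cH'_c\quad(k\ge1),\qquad
f_{p,q}:\cH_c^{\otimes p}\otimes\cH_o^{\otimes q}\to\cH'_o\quad(p+q\ge1),
\]
graded symmetric in the closed inputs. A \emph{vector field} on $\cH$ is a family of the same shape with $\cH'=\cH$, of any fixed degree. We identify these with their lifts to coalgebra maps and coderivations of $C(\cH_c)\otimes T^c(\cH_o)$, the tensor product of the symmetric coalgebra and the tensor coalgebra. Vector fields form a graded Lie algebra.

Give the component $f_k$ the \emph{weight} $2k-2$ and $f_{p,q}$ the weight $2p+q-1$, and likewise for vector fields. The weight zero part is the linear map $f_1+f_{0,1}$, while the component $f_{1,0}$ has weight one. The bracket adds weights. A formal map is invertible if and only if its weight zero part is. We call it \emph{unipotent} if that part is the identity. The unipotent maps are the exponentials $e^X$ of degree zero vector fields with components of positive weight. An infinite product of these converges if the lowest weights tend to infinity.

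\begin{defn}[OCHA \cite{KS1}]
An \emph{OCHA} is a space $\cH$ with a degree one vector field $Q=\mathfrak l+\mathfrak n$ such that $Q^2=0$. The weight zero part of $Q$ is a differential $d=l_1+n_{0,1}$, with cohomology $H(\cH)$. A \emph{morphism} is a formal map with $fQ=Q'f$. It is a \emph{quasi-isomorphism} if its weight zero part is one. An OCHA is \emph{minimal} if $d=0$, and \emph{linear contractible} if $Q=d$ and $H(\cH)=0$.
\end{defn}

\begin{rem}\label{rem:cofree}
Let $\cC=B\oplus Y$ be linear contractible, with $d:Y\to B$ bijective and $h$ its inverse. A formal map $u=(u_B,u_Y)$ from an OCHA to $\cC$ is a morphism if and only if $u_BQ=du_Y$ and $u_YQ=0$. So every formal map $u_B$ extends to a unique morphism, with $u_Y=hu_BQ$.
\end{rem}

\subsection{The description by differential forms}

Choose bases of $\cH_c$ and $\cH_o$, with dual coordinates $\psi^i$ and $\phi^j$. We write $x^j$ for a coordinate of either color. A \emph{series} is an arbitrary, possibly infinite, linear combination of monomials of a given degree. Signs follow the Koszul rule, applied separately to the degree and to the form degree.

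A form of color $c$ is a series in the graded commuting letters $\psi^i,\delta\psi^i$. A form of color $o$ is a series in central letters $\psi^i$ and non-commuting letters $\phi^j,\delta\phi^j$, taken modulo cyclic rotation of the latter. In each color, the de Rham differential $\delta$ acts only on the letters of that color. Thus the $\psi^i$ are parameters in a form of color $o$. A \emph{form} is a pair consisting of one form of each color. When said of a form, `closed' always means $\delta$-closed.

Formal maps act on forms by substitution. Vector fields act by Lie derivatives $L_X$, normalized so that $e^{L_X}=(e^{-X})^*$, and by contractions $i_X$. Since the value of a multi-linear map is a finite combination of basis vectors, each coefficient of the result is a finite sum. We have
\[
[L_X,L_{X'}]=L_{[X,X']},\qquad L_X\delta=\delta L_X .
\]
Cartan's formula $L_X=\delta i_X+i_X\delta$ holds in color $c$. In color $o$ it holds if $X$ has no closed output or if the form contains no $\psi$. Applying it to the Euler field of one color gives the Poincar\'e lemma: closed forms of positive form degree are exact, and a closed two-form has a primitive without constant term.

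Fix integers $|\omega_c|$ and $|\omega_o|$ once and for all. We count degrees of forms relative to these, so that a form of degree zero has actual degrees $|\omega_c|$ and $|\omega_o|$ in the two colors. The \emph{weight} of a form is obtained by counting $2$ for each closed letter and $1$ for each open letter, and subtracting $4$ in color $c$ and $2$ in color $o$. A vector field of weight $w$ raises the weight by $w$. Two-forms have weight $\ge0$. Those of weight zero are the \emph{constant} ones, that is, the pairs of graded skew-symmetric bilinear forms on $\cH_c$ and $\cH_o$.

A one-form of a given color has a unique expression $\sum_ja_j\,\delta x^j$. So it is a family of multi-linear maps with values in the graded dual of that color. For constant $\omega$, the one-form $i_X\omega$ corresponds, up to sign, to
\[
\V_X=\omega(X\otimes\one).
\]
It is exact precisely when $\V_X$ is graded symmetric in color $c$, and cyclically symmetric in the open arguments in color $o$. As $L_X\omega=\delta i_X\omega$, this is the condition $L_X\omega=0$. We then call $X$ \emph{cyclic}.

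\subsection{Strict and strong homotopy inner products}

A bilinear form is \emph{non-degenerate} if no non-zero vector is orthogonal to the whole space.

\begin{defn}[COCHA \cite{KS1} and cyclic morphism \cite{Ka}]
A \emph{COCHA} is an OCHA with a non-degenerate constant two-form $\omega$ of degree zero such that $L_Q\omega=0$. A morphism of COCHAs is \emph{cyclic} if $f^*\omega'=\omega$. Two COCHAs are \emph{equivalent}, or cyclically quasi-isomorphic, if a zigzag of cyclic quasi-isomorphisms joins them. A \emph{cyclic minimal model} of $\cH$ is a minimal COCHA with a cyclic quasi-isomorphism to $\cH$. We denote the orthogonal direct sum by $\perp$.
\end{defn}

\begin{defn}[Strong homotopy inner product]
An \emph{sh inner product} on an OCHA is a closed two-form $\Omega$ of degree zero with $L_Q\Omega=0$. Its class $[\Omega]$ lies in
\[
\cI(\cH)=H^0(\text{closed two-forms on }\cH,\ L_Q).
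\]
The weight zero part of $\Omega$ induces a pairing on $H(\cH)$.
\end{defn}

This is the open-closed version of the notion in \cite{KoS,Cho,ChoL}, except that we require no non-degeneracy.

\section{Hodge decompositions}
\label{sec:hodge}

\begin{defn}[Hodge decomposition, cf.\ \cite{CL}]
Let $\omega$ be a constant two-form with $L_d\omega=0$. A \emph{Hodge decomposition} is a splitting $\cH=M\oplus B\oplus Y$ such that $B=\im d$, $M\oplus B=\ker d$ and $\omega(Y,M\oplus Y)=0$.
\end{defn}

\begin{thm}[Decomposition along a Hodge decomposition]\label{thm:hodge}
Let $(\cH,Q)$ be an OCHA with a constant sh inner product $\omega$, possibly degenerate, and a Hodge decomposition. There is a unipotent $f$ such that $f^*\omega=\omega$ and
\[
fQf^{-1}=Q_M+d ,
\]
the direct sum of a minimal OCHA on $M$ and the linear contractible OCHA $\cC=B\oplus Y$.
\end{thm}

\begin{proof}
Let $h$ be the inverse of $d:Y\to B$, extended by zero on $M\oplus Y$. Then $P=[d,h]$ is the projection onto $\cC$. Call a linear map $a$ self-adjoint if $\omega(a\otimes\one)=\omega(\one\otimes a)$. The map $P$ is self-adjoint because $M$ is orthogonal to $\cC$. For $h$, both sides vanish except on $B\otimes B$, and on $dy\otimes dy'$ both equal $\omega(y,dy')$. So $h$ is self-adjoint too.

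Write $\hat a$ for the sum of the actions of $a$ on all arguments. For a vector field $X$, viewed as a family of multi-linear maps, put
\[
\out_aX=a\circ X,\qquad \inp_aX=(-1)^{|a||X|}X\circ\hat a .
\]
Then $[\out_a,\out_b]=\out_{[a,b]}$, $[\inp_a,\inp_b]=-\inp_{[a,b]}$ and $[\out_a,\inp_b]=0$. Hence
\[
D=[d,\ \cdot\ ]=\out_d-\inp_d,\qquad J=\out_h+\inp_h,\qquad N=\out_P+\inp_P
\]
satisfy $[D,J]=N$, and $N$ commutes with $D$ and $J$. The operator $N$ counts the inputs and outputs lying in $\cC$. In each weight it is diagonalizable with finitely many eigenvalues. Its kernel is the Lie subalgebra of vector fields on $M$. For self-adjoint $a$ we have
\[
\V_{(\out_a+\inp_a)X}=(-1)^{|a||X|}\,\V_X\circ\hat a ,
\]
and $\hat a$ commutes with permutations. So $J$, $N$ and the projections onto the eigenspaces of $N$ preserve cyclic vector fields.

Write $Q=d+Q_1+Q_2+\cdots$ by weight, and suppose $NQ_i=0$ for $0<i<w$. Then
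\[
DQ_w=-\tfrac12\sum_{0<i<w}[Q_i,Q_{w-i}]\in\ker N .
\]
Hence the part $Q_w^+$ of $Q_w$ in the non-zero eigenspaces satisfies $DQ_w^+=0$. The vector field $X=JN^{-1}Q_w^+$ is cyclic, has weight $w$, and satisfies $DX=Q_w^+$. Conjugation by $e^X$ preserves $\omega$ and the terms of weight less than $w$, and it replaces $Q_w$ by $Q_w-Q_w^+\in\ker N$. The product of these exponentials is the required $f$.
\end{proof}

For $\omega=0$ a Hodge decomposition always exists. So every OCHA is isomorphic to some $M\oplus\cC$, as in \cite{KS1}. Let $\iota:M\to\cH$ and $\pi:\cH\to M$ be the resulting quasi-isomorphisms.

\begin{lem}\label{lem:inv}
The maps $\iota^*$ and $\pi^*$ are mutually inverse on the $L_Q$-cohomology of closed two-forms. For any quasi-isomorphism $f:\cH\to\cH'$ there is a quasi-isomorphism $g:\cH'\to\cH$ such that $g^*$ is inverse to $f^*:\cI(\cH')\to\cI(\cH)$.
\end{lem}

\begin{proof}
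On $M\oplus\cC$ we have $[Q,h]=P$. Up to sign, $L_P$ counts the letters belonging to $\cC$. This number is preserved by $\delta$, $L_Q$ and $L_h$. So the complex of closed two-forms is the product of that of $M$ with acyclic complexes, which proves the first claim. The composite $e=\pi'f\iota$ is a quasi-isomorphism of minimal OCHAs, hence an isomorphism. Take $g=\iota e^{-1}\pi'$.
\end{proof}

\section{Homotopy invariance in arbitrary dimension}
\label{sec:invariance}

The weight zero part of a cyclic morphism is an isometry, hence injective. So a cyclic quasi-isomorphism cannot in general have a cyclic inverse, even in finite dimension. The following results show that a linear contractible summand is all that has to be added.

\subsection{Rectification and classification}

\begin{thm}[Rectification of strong homotopy inner products]\label{thm:rect}
Let $\Omega$ be any sh inner product on an OCHA $\cH$. There are a COCHA $(W,\omega_W)$ with $\dim W\le\max(\dim\cH,\aleph_0)$ and a quasi-isomorphism $f:\cH\to W$ with $f^*\omega_W=\Omega$.
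\end{thm}

\begin{thm}[Rectification of morphisms]\label{thm:lift}
Let $\cH$ and $\cH'$ be COCHAs, and let $g:\cH\to\cH'$ be a morphism with $g^*[\omega']=[\omega]$. There are a linear contractible COCHA $\cC$ with $\dim\cC\le\max(\dim\cH,\aleph_0)$ and a morphism $u:\cH\to\cC$ such that $(g,u):\cH\to\cH'\perp\cC$ is cyclic.
\end{thm}

\begin{cor}[Classification of COCHAs]\label{cor:class}
For any two COCHAs the following are equivalent.
\begin{itemize}
\item[(a)] $\cH$ and $\cH'$ are equivalent.
\item[(b)] There is a quasi-isomorphism $g:\cH\to\cH'$ with $g^*[\omega']=[\omega]$.
\item[(c)] There is a cyclic quasi-isomorphism $\cH\to\cH'\perp\cC$ for some linear contractible COCHA $\cC$.
\end{itemize}
The assignment $\cH\mapsto(M,\iota^*[\omega])$ is a bijection from equivalence classes of COCHAs to isomorphism classes of pairs consisting of a minimal OCHA $M$ and an element of $\cI(M)$.
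\end{cor}

Indeed, (a) implies (b) by Lemma \ref{lem:inv}, and (b) implies (c) by Theorem \ref{thm:lift}. The inclusion $\cH'\subset\cH'\perp\cC$ shows that (c) implies (a). By Lemma \ref{lem:inv}, (b) says exactly that the associated pairs are isomorphic. Every pair occurs by Theorem \ref{thm:rect}.

\subsection{The cotangent construction}

Both theorems rest on formal versions of standard devices of symplectic geometry: the twisted cotangent bundle and the tangent lift of a two-form.

Let $\cH^\vee$ be the full graded dual of $\cH$, and let $\xi_j$ be the linear function on $\cH^\vee$ given by evaluation at the $j$-th basis vector. On $T^\vee\cH=\cH\oplus\cH^\vee$ the evaluation pairing defines a one-form
\[
\lambda=\sum_j\xi_j\,\delta x^j
\]
in each color. The two-form $\delta\lambda$ is constant and non-degenerate. Unless stated otherwise, we shift the two colors of $\cH^\vee$ so that $\lambda$ has degree zero.

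A one-form $\alpha$ on $\cH$, without constant term and of the same degree as $\lambda$, is a formal map $a:\cH\to\cH^\vee$. The translation $\tau_\alpha(x,\xi)=(x,\xi+a(x))$ is invertible, and
\begin{equation}\label{eq:translate}
\tau_\alpha^*\lambda=\lambda+\alpha .
\end{equation}
A vector field on $T^\vee\cH$ \emph{covers} a vector field $X$ on $\cH$ if it acts on the $x^j$ as $X$ does. On functions we abbreviate $L_X$ to $X$.

\begin{lem}\label{lem:cot}
Let $X$ be a degree one vector field on $\cH$, and $\gamma$ a degree one one-form on $\cH$ without constant term. There is a unique $\widetilde X$ covering $X$ with $L_{\widetilde X}\lambda=\gamma$. If $\gamma=0$, each $\widetilde X\xi_j$ is linear in $\xi$. If $X^2=0$ and $L_X\gamma=0$, then $\widetilde X^2=0$.
\end{lem}

\begin{proof}
We have
\[
L_{\widetilde X}\lambda=\sum_j(\widetilde X\xi_j)\,\delta x^j+\sum_j\pm\,\xi_j\,\delta(Xx^j).
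\]
Comparing the coefficients of $\delta x^j$ determines $\widetilde X\xi_j$. These series do define a vector field, because $\cH^\vee$ is the full dual. Under the last hypothesis, $\widetilde X^2$ covers zero and annihilates $\lambda$, so it vanishes by the same formula.
\end{proof}

\begin{lem}\label{lem:small}
Let $\kappa$ be an infinite cardinal. In a COCHA $W$, every subspace $S$ of dimension $\le\kappa$ lies in a sub-COCHA of dimension $\le\kappa$ whose cohomology injects into $H(W)$.
\end{lem}

\begin{proof}
Add to $S$ the values of the components of $Q$ on $S$, and primitives for a basis of $S\cap\im d$. For each finite subset of a basis of $S$, add also finitely many vectors which separate its span under $\omega$. The dimension stays $\le\kappa$. Repeat this countably many times and take the union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Let $\widetilde Q$ be the lift of $Q$ with $\gamma=0$. We first cancel the cohomology of $\cH^\vee$ by a mapping cone. Let $W_1$ be the sum of $T^\vee\cH$ and a shifted copy of $\cH^\vee$, with linear functions $\xi'_j$ of degree $|\xi_j|-1$. Define linear vector fields by $\sigma\xi_j=\xi'_j$ and $\nu\xi'_j=\xi_j$, both vanishing on the other letters. Extend $\widetilde Q$ by
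\[
\widetilde Q\xi_j'=-\sigma\widetilde Q\xi_j .
\]
Then $[\widetilde Q,\sigma]=0$, so $\widetilde Q^2=0$ on $W_1$. Since $\widetilde Q\xi_j$ is linear in $\xi$,
\[
[\widetilde Q,\nu]\,\xi'_j=\widetilde Q\xi_j-\nu\sigma\widetilde Q\xi_j=0 ,
\]
and $[\widetilde Q,\nu]$ clearly vanishes on $x^j$ and $\xi_j$. So $\widetilde Q+\nu$ is an OCHA structure annihilating $\lambda$. The projection $W_1\to\cH$ and the zero section $\cH\to W_1$ are morphisms. They are quasi-isomorphisms, because the complementary complex is the cone of an identity map.

Write $\Omega=\delta\alpha$. The form $\delta\lambda+\Omega$ is an sh inner product on $W_1$ which restricts to $\Omega$ on the zero section. By (\ref{eq:translate}) it equals $\tau_\alpha^*\delta\lambda$, where $\tau_\alpha$ is extended by the identity on the last summand. Transport the OCHA structure along $\tau_\alpha$. This makes $\omega_1=\delta\lambda$ a \emph{constant} sh inner product on $W_1$, and
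\[
f(x)=(x,a(x),0)
\]
is a quasi-isomorphism with $f^*\omega_1=\Omega$.

The form $\omega_1$ is still degenerate. Apply the same construction to $(W_1,\omega_1)$, and continue. From now on $a$ is linear, so we obtain inclusions of sub-OCHAs $W_1\subset W_2\subset\cdots$ which are isometric quasi-isomorphisms. Every non-zero vector of $W_n$ pairs non-trivially with a vector of $W_n^\vee\subset W_{n+1}$. Hence the union is a COCHA, and $f$ is a quasi-isomorphism into it. Finally apply Lemma \ref{lem:small} to the span of the values of the components of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Write $\omega-g^*\omega'=L_Q\delta\alpha$, with $\alpha$ of degree $-1$ and without constant term. Let $B=T^\vee\cH$, shifted so that $\lambda$ has degree $-1$. The formal map $u_B(x)=(x,a(x))$ satisfies $u_B^*\lambda=\alpha$.

Let $\cC=B\oplus Y$ with $d:Y\to B$ bijective. Regard $\lambda$ as a form on $\cC$ and put $\omega_\cC=L_d\delta\lambda$. This form is constant and $d$-invariant. Both $B$ and $Y$ are isotropic, and $\omega_\cC(y,b)=\pm\delta\lambda(dy,b)$, so it is non-degenerate. Extend $u_B$ to a morphism $u$ by Remark \ref{rem:cofree}. Then
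\[
u^*\omega_\cC=L_Q\,u^*\delta\lambda=L_Q\delta\alpha=\omega-g^*\omega' .
\]
Lemma \ref{lem:small}, applied to the span of the values of $u$, gives the bound on $\dim\cC$.
\end{proof}

\section{Minimal models and decompositions in countable dimension}
\label{sec:countable}

\subsection{The main theorems}

\begin{thm}[Minimal model theorem for COCHAs]\label{thm:min}
Let $\cH$ be a COCHA, or more generally an OCHA with an sh inner product $\Omega$, and suppose that $H(\cH)$ has countable dimension. There are a minimal COCHA $(M,\omega_M)$ and a quasi-isomorphism $f:M\to\cH$ with $f^*\Omega=\omega_M$ if and only if the pairing on $H(\cH)$ is non-degenerate. In that case $M$ is unique up to cyclic isomorphism. Two COCHAs satisfying these conditions are equivalent if and only if their cyclic minimal models are cyclically isomorphic.
\end{thm}

\begin{thm}[Decomposition theorem for COCHAs]\label{thm:dec}
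A COCHA of countable dimension is cyclically isomorphic to the orthogonal sum of a minimal COCHA and a linear contractible COCHA if and only if the pairing on its cohomology is non-degenerate.
\end{thm}

The condition on the pairing is automatic in finite dimension, but not in countable dimension. For instance, Theorem \ref{thm:rect} applied to a line with $Q=0$ and $\Omega=0$ gives a COCHA whose cohomology is an isotropic line. The next theorem replaces the decomposition theorem when no minimal model is available.

For each color $*$ and each integer $n$, define an \emph{elementary} linear contractible COCHA of color $*$ with basis $y,y',dy,dy'$, where
\[
|y|=n,\qquad |y'|=-n-1-|\omega_*|,\qquad \omega(dy,y')=1 .
\]
All other pairings of basis vectors are zero, unless forced by skew-symmetry and invariance. Let $\cK$ be the orthogonal sum of $\aleph_0$ copies of every elementary COCHA.

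\begin{thm}[Stable isomorphism theorem]\label{thm:stable}
Two COCHAs $\cH$ and $\cH'$ of countable dimension are equivalent if and only if $\cH\perp\cK$ and $\cH'\perp\cK$ are cyclically isomorphic.
\end{thm}

\subsection{Orthogonal splittings}

The following lemma is a version for complexes of the classical splitting of a form of countable dimension into lines and planes \cite{Ma,Kap}.

\begin{lem}\label{lem:split}
Let $(\cH,d)$ have countable dimension, and let $\omega$ be a $d$-invariant constant two-form which is non-degenerate on both $\cH$ and $H(\cH)$. Then $\cH$ is an orthogonal sum of finite dimensional subcomplexes, and it has a Hodge decomposition.
\end{lem}

\begin{proof}
We claim that every vector $v\neq0$ lies in a finite dimensional non-degenerate subcomplex $U$ which has a Hodge decomposition.

Suppose that $v$ is a cocycle with non-zero class. Choose a cocycle $z$ with $\omega(v,z)\ne0$. Take $U=\langle v\rangle$ if $\omega(v,v)\ne0$, and $U=\langle v,z\rangle$ otherwise.

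Suppose that $dv\ne0$. The same choice, made for the graded symmetric form $\omega(d\,\cdot,\cdot)$ on $\cH$, gives a subspace $Y\ni v$ of dimension at most two on which that form is non-degenerate. Then $dY$ is isotropic and is perfectly paired with $Y$, so $U=Y\oplus dY$ is non-degenerate. Define $r:Y\to dY$ by $\omega(ry,y')=\omega(y,y')$ for $y,y'\in Y$. The vectors $y-\frac12ry$ form an isotropic complement of $dY$ in $U$.

If $v=dy$, apply the last case to $y$. This proves the claim.

Now $\cH=U\perp U^\perp$, and $U^\perp$ is a subcomplex satisfying the same hypotheses. Enumerate a basis of $\cH$. At each step, apply the claim to the projection of the next basis vector onto the remaining complement. The summands obtained exhaust $\cH$.
\end{proof}

Theorem \ref{thm:dec} follows from Lemma \ref{lem:split} and Theorem \ref{thm:hodge}; the necessity of its condition is clear.

\subsection{The Darboux theorem}

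Throughout this subsection, $\cH$ has countable dimension and $\omega$ is a non-degenerate constant two-form of degree zero. The map $X\mapsto i_X\omega$ need not be onto the one-forms without constant term. The remedy is to choose primitives carefully.

\begin{lem}\label{lem:key}
Every closed two-form $\beta$ of a given degree and weight equals $L_X\omega$ for a vector field $X$ of that degree and weight.
\end{lem}

\begin{proof}
We treat one color at a time. By Lemma \ref{lem:split} with $d=0$, the space of that color is an orthogonal sum of finite dimensional subspaces $U_1,U_2,\dots$. Use a basis adapted to this sum, and say that $x^j$ and $\delta x^j$ have \emph{level} $m$ if they belong to $U_m$. In color $o$, the parameters $\psi$ are given no level.

Write $\beta=\sum_{m,r\ge1}\beta^{m,r}$, where $\beta^{m,r}$ collects the monomials whose highest level is $m$ and which have exactly $r$ letters of that level. Each $\beta^{m,r}$ is closed. Let $E_m$ be the Euler field of $U_m$, normalized so that $L_{E_m}$ counts the letters of level $m$. Then
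\[
\alpha=\sum_{m,r}\frac1r\,i_{E_m}\beta^{m,r}
\]
satisfies $\delta\alpha=\beta$. The sum makes sense because different terms involve different monomials.

In each monomial $\mu\,\delta x^j$ of $\alpha$, the word $\mu$ contains a letter of the highest level. So the level of $x^j$ is at most the highest level in $\mu$. For a given $\mu$, therefore, only finitely many $j$ occur. The corresponding linear functional vanishes on all but finitely many $U_m$, so it equals $\omega(v_\mu,\cdot)$ for a vector $v_\mu$. The vectors $v_\mu$ are the coefficients of a vector field $X$ with $i_X\omega=\alpha$. Hence $L_X\omega=\beta$.
\end{proof}

With this lemma, the formal version of Moser's argument \cite{Mo}, used in finite dimension in \cite{KoS,ChoL}, can be carried out.

\begin{lem}\label{lem:moser}
Let $\Omega$ be a closed two-form of degree zero whose weight zero part is $\omega$.
\begin{itemize}
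\item[(a)] There is a unipotent $f$ with $f^*\Omega=\omega$.
\item[(b)] Let $Q$ be an OCHA structure with $L_Q\Omega=0$, and let $\beta$ be a closed two-form of degree $-1$. Suppose that $Q$ is minimal, or that $\beta$ has no weight zero part. Then there is a unipotent automorphism $f$ of $(\cH,Q)$ with $f^*\Omega=\Omega+L_Q\beta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\Omega_w$ be the lowest term of $\Omega-\omega$, of weight $w>0$. Choose $X$ of weight $w$ with $L_X\omega=-\Omega_w$. Then $e^{L_X}\Omega-\omega$ has only terms of weight greater than $w$. Iterate.

(b) Let $\beta_w$ be the lowest term of $\beta$. Choose $R$ of degree $-1$ and weight $w$ with $L_R\omega=\beta_w$, and put $X=[Q,R]$. Then $X$ commutes with $Q$. Under either hypothesis, its components have weight at least $\max(w,1)$. Each $L_X^n\Omega$ is annihilated by $L_Q$, so
\[
e^{L_X}\Omega=\Omega+L_Q\beta',\qquad
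\beta'=\sum_{n\ge1}\frac1{n!}\,L_RL_X^{n-1}\Omega .
\]
The form $\beta'$ is closed, and its lowest term is $\beta_w$. Replace $(\Omega,\beta)$ by $(e^{L_X}\Omega,\beta-\beta')$. This leaves $\Omega+L_Q\beta$ unchanged and raises the lowest weight of $\beta$. Iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The condition is clearly necessary. Suppose that it holds, and let $\iota:M\to\cH$ be an ordinary minimal model. The weight zero part $\omega_M$ of $\iota^*\Omega$ is the pairing on cohomology. By Lemma \ref{lem:moser}(a), $f^*\iota^*\Omega=\omega_M$ for some unipotent $f$. Then $(M,f^{-1}Q_Mf,\omega_M)$ is a minimal COCHA, and $\iota f$ is the required quasi-isomorphism.

Let $M$ and $M'$ be two such models, either of $\cH$ or of equivalent COCHAs. By Lemma \ref{lem:inv} there is a quasi-isomorphism $g:M\to M'$ with $g^*\omega_{M'}=\omega_M+L_Q\beta$ for some closed $\beta$. It is an isomorphism, since both sides are minimal. Lemma \ref{lem:moser}(b) gives an automorphism $f$ of $M$ with $f^*\omega_M=g^*\omega_{M'}$. Thus $gf^{-1}$ is a cyclic isomorphism. Conversely, COCHAs with cyclically isomorphic models are equivalent by definition.
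\end{proof}

\subsection{Stable isomorphism}

We now prove Theorem \ref{thm:stable}. Only the direct implication needs proof. Let $\cH$ and $\cH'$ be equivalent, and put $U=\cH\perp\cK$ and $U'=\cH'\perp\cK$. Lemma \ref{lem:moser}(b) will take care of the positive weights. The weight zero part is built by a back-and-forth argument, a method familiar from Witt's theorem in countable dimension \cite{Kap,Gr}.

\medskip\noindent\emph{Step 1: a projection with a large kernel.}
Write $\cK=\cK_1\perp\cK_2$ with both summands isomorphic to $\cK$. Define a chain map $p:U\to H(\cH)$ as follows. On $\cH$ it is any chain map inducing the identity. To each vector $m$ of a basis of $H(\cH)$, assign its own infinite set of elementary summands of $\cK_1$, of the right color and degree, and put $py=m$ on these. On all other basis vectors of $\cK$ put $p=0$. Then
\begin{equation}\label{eq:dense}
(\ker p)^\perp=0 .
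\end{equation}
Indeed, if $v$ is orthogonal to $\ker p$, then $\omega(v,\cdot)=\ell\circ p$ for some functional $\ell$. As $v$ is orthogonal to all but finitely many elementary summands, $\ell=0$, and so $v=0$.

The complex $\cC=\ker p$ is acyclic. Apply Theorem \ref{thm:hodge} with the zero form, to a splitting with $B\oplus Y=\cC$. After a unipotent change of coordinates, $U$ is a direct sum of OCHAs $M\oplus\cC$, with projection $p$. The form $\omega$ becomes an sh inner product $\Omega$ with weight zero part $\omega$. Do the same for $U'$. By Corollary \ref{cor:class} we may identify the two minimal parts so that
\begin{equation}\label{eq:normal}
U=M\oplus\cC,\quad U'=M\oplus\cC',\qquad
\Omega=p^*\Omega_M+L_Q\beta,\quad \Omega'=p'^*\Omega_M+L_{Q'}\beta' .
\end{equation}
Here $\Omega_M$ is an sh inner product on $M$, and $\beta,\beta'$ are closed.

Let $\omega_M$ be the weight zero part of $\Omega_M$. Let $b$ and $b'$ be the weight zero parts of $\beta$ and $\beta'$, viewed as bilinear forms, with the common sign chosen so that $\omega-p^*\omega_M=b(d\otimes\one+\one\otimes d)$. Then
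\begin{equation}\label{eq:b}
b(dv,z)=\omega(v,z)-\omega_M(pv,pz)\qquad\text{whenever }dz=0,
\end{equation}
and likewise in $U'$.

\medskip\noindent\emph{Step 2: the linear isomorphism.}
We construct an isomorphism of complexes $g:U\to U'$ such that
\begin{equation}\label{eq:partial}
p'g=p,\qquad g^*\omega'=\omega,\qquad g^*b'=b\ \text{ on pairs of cocycles}.
\end{equation}
Call $g:F\to U'$ a \emph{partial isomorphism} if $F$ is a finite dimensional subcomplex with $F\cap\im d=dF$, and $g$ is an injective chain map satisfying (\ref{eq:partial}). A cocycle is a boundary exactly when $p$ annihilates it. So the inverse $gF\to U$ is also a partial isomorphism. It is enough to show that any vector can be brought into the domain. For then we start from $F=0$ and alternate between enumerated bases of $U$ and $U'$.

We shall use two facts. First, by (\ref{eq:dense}), any homogeneous functional on a subspace of $gF$ has the form $\omega'(v',\cdot)$ with $v'\in\ker p'$.

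Second, call $w$ \emph{fresh} if $dw\ne0$ and $w$ lies in an elementary summand of $\cK_2\subset U'$ which does not occur in any vector chosen so far. Then $w$ and $dw$ are in $\ker p'$, and they are orthogonal to all those vectors and their differentials. For a vector $w$ of degree $n$, the number $\omega'(w,w)$ can be non-zero only if $n$ is odd and $2n+|\omega_*|=0$. The number $\omega'(w,dw)$ can be non-zero only if $n$ is even and $2n+1+|\omega_*|=0$. Subject to this, a fresh vector can be found with any prescribed values of these two numbers: in an elementary summand, use $y+s\,dy'$ in the first case, $y+sy'$ in the second, and $y$ otherwise, with $s\in\C$.

There are two kinds of extension.

\smallskip
(I) \emph{Adjoin $v$ and $dv$, where $dv\notin F$.} By the first fact we can choose $v'\in U'$ with
\[
p'v'=pv,\qquad \omega'(v',ge)=\omega(v,e)\quad(e\in F).
\]
By adding a fresh vector to $v'$, we arrange also that $\omega'(v',v')=\omega(v,v)$, that $\omega'(v',dv')=\omega(v,dv)$, and that $dv'\notin gF$. Put $gv=v'$ and $g\,dv=dv'$. This is an injective chain map which preserves $p$. It preserves $\omega$, since the pairings of $dv$ with $F$ are determined by invariance. The only new cocycle is $dv$, so $b$ is preserved on cocycles by (\ref{eq:b}).

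\smallskip
(II) \emph{Adjoin a cocycle $z\notin F+\im d$.} Choose a cocycle $z_0\in U'$ with $p'z_0=pz$. Choose $v'\in\ker p'$ with
\[
\omega'(v',ge)=b(z,e)-b'(z_0,ge)\qquad\text{for all cocycles }e\in F,
\]
and put $z_1=z_0+dv'$. By (\ref{eq:b}), $b'(z_1,ge)=b(z,e)$ for these $e$. The number $b(z,z)-b'(z_1,z_1)$ can be non-zero only if $|z|$ is odd and $2|z|-1+|\omega_*|=0$. So it equals $\omega'(w,dw)$ for a fresh $w$ of degree $|z|-1$. Put $gz=z_1+dw$.

By (\ref{eq:b}), $b$ is now preserved on all cocycles of $F\oplus\langle z\rangle$. Clearly $p$ is preserved. Reading (\ref{eq:b}) as a formula for $\omega(\cdot,z)$ shows that $\omega$ is preserved. Finally, if $g(z+e)=0$ with $e\in F$, then $e$ is a cocycle and $p(z+e)=0$. This contradicts $z\notin F+\im d$, so $g$ is injective.

\smallskip
Both extensions preserve the condition $F\cap\im d=dF$. Now let $v$ be any vector. If $dv\notin F$, use (I). Otherwise $dv\in dF$, so we may assume that $v$ is a cocycle. If $v\notin F+\im d$, use (II). Otherwise $v\equiv dv_1$ modulo $F$, and either $v\in F$ or (I) applies to $v_1$. This completes the construction of $g$.

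\medskip\noindent\emph{Step 3: the higher terms.}
By Remark \ref{rem:cofree}, the $\cC'$-component of $g$ is the weight zero part of a morphism $u:U\to\cC'$. Then $G=(p,u):U\to U'$ is a morphism with weight zero part $g$, hence an isomorphism. By (\ref{eq:normal}),
\[
G^*\Omega'=\Omega+L_Q\eta,\qquad \eta=G^*\beta'-\beta .
\]
By (\ref{eq:partial}), the weight zero part $\eta_0$ satisfies $L_d\eta_0=0$ and vanishes on $M$. Lemma \ref{lem:inv}, applied to $(U,d)$, gives $\eta_0=L_d\zeta$ with $\zeta$ constant. Replacing $\eta$ by $\eta-L_Q\zeta$, we may assume that $\eta_0=0$. Lemma \ref{lem:moser}(b) now gives an automorphism $f$ with $f^*\Omega=G^*\Omega'$. In the original coordinates, $Gf^{-1}$ is a cyclic isomorphism $\cH\perp\cK\to\cH'\perp\cK$. \qed

\section{Counterexamples in dimension $\aleph_1$}
\label{sec:examples}

For weak symplectic forms on Banach spaces the Darboux theorem is known to fail \cite{Mar}. In the formal setting, we find a failure at the first uncountable dimension.

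\begin{thm}[Optimality of the dimension bound]\label{thm:sharp}
For any degrees $|\omega_c|$ and $|\omega_o|$, each of the following occurs for some COCHA $\cH$ of dimension $\aleph_1$ whose pairing on cohomology is non-degenerate.
\begin{itemize}
\item[(a)] $\cH$ is not equivalent to any minimal COCHA.
\item[(b)] $\cH$ has two cyclic minimal models which are not cyclically isomorphic.
\item[(c)] $\cH$ has a cyclic minimal model of dimension two, but $\cH\perp\cC$ is not cyclically isomorphic to $M\perp\cC'$ for any minimal $M$ and any linear contractible $\cC$ and $\cC'$.
\end{itemize}
\end{thm}

Parts (a) and (b) show that Theorem \ref{thm:min} does not extend to dimension $\aleph_1$. Part (c) does the same for Theorems \ref{thm:dec} and \ref{thm:stable}.

Fix a set $I$ of cardinality $\aleph_1$, and a color $*$ in which to place the coordinates indexed by $I$. Either color will do. For $*=c$ the examples are cyclic $L_\infty$-algebras. They rest on an elementary fact going back to Sierpi\'nski; see \cite{Ku}.

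\begin{lem}\label{lem:matrix}
Let $(A_{ij})$ and $(A'_{ij})$ be $I\times I$ matrices with finitely many non-zero entries in each row. Then $A_{ij}=A'_{ji}=0$ for some $i\ne j$.
\end{lem}

\begin{proof}
Let $I_0\subset I$ be countably infinite. Choose $j\notin I_0$ with $A_{ij}=0$ for all $i\in I_0$. Then choose $i\in I_0$ with $A'_{ji}=0$.
\end{proof}

\subsection{Failure of existence}

Let $M$ have closed coordinates $t,s$ and coordinates $x^i,y_i$ $(i\in I)$ of color $*$, with
\[
|x^i|=0,\qquad |t|=|y_i|=|\omega_*|,\qquad |s|=|\omega_c|-|\omega_*| .
\]
Order $I$ totally, put $Q=0$, and define
\[
\omega=\delta t\,\delta s+\sum_i\delta x^i\,\delta y_i,\qquad
\beta=\delta\Big(t\sum_{i<j}x^i\,\delta x^j\Big),
\]
where $\beta$ has color $*$. The form $\beta$ has degree zero and weight two. Let $\cH$ be the COCHA which Theorem \ref{thm:rect} associates with $(M,\omega+\beta)$. Its pairing on cohomology is $\omega$.

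Suppose that $\cH$ is equivalent to a minimal COCHA $M'$. By Corollary \ref{cor:class}, and because $Q=0$, there is an isomorphism $M\to M'$ which pulls $\omega'$ back to $\omega+\beta$. Composing with the inverse of its weight zero part, we get $e^{L_X}\omega=\omega+\beta$ with $X=X_1+X_2+\cdots$. In weights one and two this reads
\[
L_{X_1}\omega=0,\qquad \delta\, i_{X_2}\omega=\beta .
\]
Let $A_{ij}$ be the coefficient of $t\,x^i\delta x^j$ in $i_{X_2}\omega$. Up to sign it is the $y_j$-coordinate of a value of $X_2$ which depends only on $i$. So each row of $A$ has finitely many non-zero entries. Comparing the coefficients of $t\,\delta x^i\delta x^j$ gives $A_{ij}-A_{ji}=1$ for all $i<j$. This contradicts Lemma \ref{lem:matrix} and proves (a).

\subsection{Failure of uniqueness and of decomposition}

Let $E$ be the acyclic complex of color $*$ with basis $u_i,v_i,u'_i,v'_i$ $(i\in I)$ together with their differentials. With $r=|\omega_*|+1$, the degrees are
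\[
|u_i|=0,\qquad |v_i|=-r,\qquad |u'_i|=-r-1,\qquad |v'_i|=-1 .
\]
Define a $d$-invariant graded symmetric bilinear form $q$ of degree $r$ by
\[
q(u_i,v_j)=1\quad\text{for all }i,j,\qquad q(du_i,u'_i)=q(dv_i,v'_i)=1 .
\]
All other pairings of basis vectors are zero, unless forced by symmetry and invariance. The form $q$ is non-degenerate, because $\im d$ is isotropic and is paired diagonally with the span of the $u_i,v_i,u_i',v_i'$. Moreover, for each $z\in E$,
\begin{equation}\label{eq:finite}
q(z,du_i)=q(z,dv_i)=0\qquad\text{for all but finitely many }i .
\end{equation}
The functionals $q(z,\cdot)$ form an acyclic subcomplex $E^\flat\subset E^\vee$ which separates $E$. We also write $q$ for the associated quadratic function, a form of color $*$ and degree one.

Let $\cN=\C e\oplus E$, where $e$ is a closed vector of degree zero with coordinate $t$. The space
\[
V=\cN\oplus(\C e)^\vee\oplus E^\flat\ \subset\ T^\vee\cN
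\]
has dimension $\aleph_1$, and $\omega=\delta\lambda$ is non-degenerate on it. For $k=0,1$, Lemma \ref{lem:cot} gives square zero vector fields $Q^{(k)}$ and $R^{(k)}$ covering $t^kd$, with
\[
L_{Q^{(k)}}\lambda=0,\qquad L_{R^{(k)}}\lambda=\delta(t^{k+1}q).
\]
Their $E^\vee$-components are built from the transpose of $d$ and the map $z\mapsto q(z,\cdot)$. So they restrict to $V$, and each makes $V$ a COCHA. The field $Q^{(k)}$ has weight $2k$, and $R^{(k)}-Q^{(k)}$ has weight $2k+2$.

\begin{lem}\label{lem:noniso}
No unipotent map preserving $\omega$ conjugates $Q^{(k)}$ into $R^{(k)}$. For $k=0$ this remains true after adding the same linear contractible COCHA to both.
\end{lem}

\begin{proof}
Write $Q$ and $R$ for the two structures, and suppose that $R=e^XQe^{-X}$ with $X=X_1+X_2+\cdots$ cyclic. Comparing weights gives $[X_1,Q]=0$, and then
\[
R-Q=[X_2,Q].
\]
Evaluate this on $k+1$ copies of $e$ and a vector $z\in E$, and pair the result with $z'\in E$. The left side gives a non-zero multiple of $q(z,z')$.

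Put $T=X_2(e,\cdot)$. On the right side, $Q(e,\dots,e)=0$. For $k=1$ the term $Q(X_2(e,e),z)$ lies in $E\oplus(\C e)^\vee$, which is orthogonal to $z'$. The remaining terms are multiples of $\omega(Q(e^{\otimes k},Tz),z')$ and $\omega(T\,dz,z')$. Since $Q$ and $X_2$ are cyclic, these equal $\pm\omega(Tz,dz')$ and $\pm\omega(Tz',dz)$. Taking $z=u_i$ and $z'=v_j$, we find constants $c,c'$ with
\[
1=c\,\omega(Tu_i,dv_j)+c'\,\omega(Tv_j,du_i)\qquad\text{for all }i,j .
\]
For any vector $w$, the restriction of $\omega(w,\cdot)$ to $E$ belongs to $E^\flat$. So (\ref{eq:finite}) and Lemma \ref{lem:matrix} give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Take $\cH=(V,R^{(0)})$. The subspace $\C e\oplus(\C e)^\vee$, with zero operations, is a cyclic minimal model. Suppose that $\cH\perp\cC$ is cyclically isomorphic to $M\perp\cC'$. Ordinary minimal models are unique, so the operations of $M$ vanish, and the structure of $M\perp\cC'$ has weight zero. Composing the isomorphism with the inverse of its weight zero part gives a unipotent map which preserves $\omega$ and conjugates $R^{(0)}+d_\cC$ into $Q^{(0)}+d_\cC$. This contradicts Lemma \ref{lem:noniso}.
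\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
The COCHAs $(V,Q^{(1)})$ and $(V,R^{(1)})$ are minimal. The weight zero part of a cyclic isomorphism between them would preserve $\omega$ and commute with their common lowest term $Q^{(1)}$. Composing with its inverse would contradict Lemma \ref{lem:noniso}. So they are not cyclically isomorphic.

We show that they are equivalent. Under $L_d$, the quadratic functions on $E$ form an acyclic complex. So do the one-forms with linear coefficients, $\Hom(E,E^\vee)$, and their subcomplex $\Hom(E,E^\flat)$, which contains $\delta q$. Hence we can solve
\[
L_dq_1=q,\qquad L_d\alpha_0=\delta q,\qquad L_d\theta=\alpha_0-\delta q_1 ,
\]
with $q_1$ quadratic, $\alpha_0\in\Hom(E,E^\flat)$ and $\theta\in\Hom(E,E^\vee)$. On $\cN$ put
\[
\alpha=\delta(tq_1)+L_{td}\,\theta .
\]
Then
\[
L_{td}\,\alpha=\delta(t^2q),\qquad \delta\alpha=L_{td}\,\delta\theta .
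\]
Moreover $\alpha$ equals $t\alpha_0$ plus terms containing $\delta t$; the latter are absent if $*=o$. So the translation $\tau_\alpha$ preserves $V$. By (\ref{eq:translate}), the vector field $\tau_\alpha^{-1}R^{(1)}\tau_\alpha$ covers $td$ and annihilates $\lambda$. By Lemma \ref{lem:cot} it is $Q^{(1)}$. Thus $\tau_\alpha:(V,Q^{(1)})\to(V,R^{(1)})$ is an isomorphism of OCHAs, and
\[
\tau_\alpha^*\omega=\omega+L_{Q^{(1)}}\delta\theta .
\]
Theorem \ref{thm:lift} gives a cyclic quasi-isomorphism from $(V,Q^{(1)})$ to $\cH=(V,R^{(1)})\perp\cC$, where $\cC$ is linear contractible of dimension at most $\aleph_1$. Both minimal COCHAs are cyclic minimal models of this $\cH$.
\end{proof}

\begin{rem}
By Theorems \ref{thm:hodge} and \ref{thm:sharp}(c), the non-degenerate acyclic complex $E\oplus E^\flat$ has no Hodge decomposition. That is, $\im d$ has no isotropic complement. Chuang and Lazarev expected examples of this kind \cite[Remark 2.8]{CL}. By Lemma \ref{lem:split}, no non-degenerate acyclic example of smaller dimension exists.
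\end{rem}

\end{document}
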